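\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}

\title[Potentials on time-like trajectories]{Wave Equations with Potentials Moving along Arbitrary Time-like Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

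\begin{abstract}
We consider the wave equation in $\R^3$ with finitely many potentials in a scaling-critical class, moving along arbitrary uniformly time-like Lipschitz trajectories. The inhomogeneous Strichartz, reversed Strichartz and local energy estimates hold for all solutions of sub-exponential growth if and only if no limit of the equation at $t=+\infty$ has a nonzero bounded outgoing solution. In that case we also prove asymptotic completeness. We verify the condition for well separated potentials, regular at zero energy, whose velocities vary slowly and need not converge. In particular, the hypothesis $|Y(t)-\mu t|\lesssim\langle t\rangle^{-\beta}$, $\beta>1$, in a theorem of G.~Chen can be replaced by $Y(t)-\mu t\to0$ or by $Y'(t)\to\mu$. It cannot be dropped: a nonnegative $C_c^\infty$ potential that oscillates rigidly, with arbitrarily small amplitude and speed, can cause exponential growth.
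\end{abstract}

\maketitle

\section{Introduction}

A solution of the free wave equation $\partial_{tt}u-\Delta u=0$ in $\R^3$ conserves the norm of $u[t]:=(u(t),u_t(t))$ in $\cH:=\dot H^1\times L^2$. It also satisfies the Strichartz estimates
\begin{equation}\label{eq:stri}
\|u\|_{L^p_tL^q_x}\lesssim\|u[0]\|_{\cH},\qquad 2<p\le\infty,\quad \frac1p+\frac3q=\frac12,
\end{equation}
see Keel--Tao \cite{KT}. The endpoint $L^2_tL^\infty_x$ is false, but the reversed estimate in $L^\infty_xL^2_t$ is true. Beceanu--Goldberg \cite{BecGo} extended the reversed estimates to stationary potentials of scaling-critical type, on the continuous spectral subspace.

\smallskip

The stability problem for traveling solitons leads to potentials that move. Chen \cite{GC} showed that the free reversed estimate holds along every uniformly time-like curve, and applied it to
\[
\partial_{tt}u-\Delta u+U(x-Y(t))u=0
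\]
under the assumptions
\begin{equation}\label{eq:chen}
|U(x)|\lesssim\langle x\rangle^{-\alpha},\ \alpha>3,\qquad |Y(t)-\mu t|\lesssim\langle t\rangle^{-\beta},\ \beta>1,\qquad|\mu|<1 .
\end{equation}
If zero energy is regular in the rest frame, he proved that scattering states satisfy Strichartz, reversed Strichartz and energy estimates and that they scatter \cite[Theorems 1.13--1.15 and 6.1]{GC}. He remarked that the rate in \eqref{eq:chen} can be weakened by a more technical analysis. In \cite{GC2} he treated several potentials moving on straight lines with distinct velocities.

\smallskip

Later work has remained close to uniform or periodic motion. For the Klein--Gordon equation, Chen--Jendrej obtained an exponential dichotomy for small accelerations \cite{CJ}. They proved Strichartz estimates for smooth, exponentially decaying potentials whose accelerations are small in $L^1\cap L^\infty$ \cite{CJ2}, so that the velocities converge. Metcalfe--Sterbenz--Tataru \cite{MST} proved local energy decay and an exponential trichotomy for slowly varying perturbations of the wave operator localized near a fixed line. They allow variable metrics, which we do not. For compactly supported time-periodic potentials, Petkov \cite{Pet} proved Strichartz estimates under a condition on the Floquet resonances, and Colombini--Petkov--Rauch \cite{CPR} found positive potentials that cause exponential growth. For Schr\"odinger equations with roughly moving potentials see Beceanu--Soffer \cite{BS}.

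\smallskip

It is natural to ask whether Chen's theorem holds for \emph{every} uniformly time-like trajectory. We show that it does not, and we determine exactly when the inhomogeneous form of the estimates holds. We consider
\begin{equation}\label{eq:main}
\partial_{tt}u-\Delta u+V(x,t)u=F,\qquad t\ge0,\qquad u[0]\in\cH .
\end{equation}

\subsection{Main results}

Fix $0\le\ell<1$. Let $\cB$ be the space of functions on $\R^3$ with
\[
\|W\|_{\cB}:=\sum_{k\in\mathbb Z}2^{k/2}\|W\|_{L^2(2^k\le|x|<2^{k+1})}<\infty .
\]
This is the space $\dot B^{1/2}$ of \cite{BeSch}. It is invariant under $W\mapsto\lambda^2W(\lambda\,\cdot)$ and contains $\langle x\rangle^{-2}\log^{-a}(e+|x|)$ for $a>1$.

\begin{defn}[Admissible trajectories and potentials]
A trajectory $Y:\R\to\R^3$ is \emph{admissible} if $|Y(t)-Y(s)|\le\ell|t-s|$. A measurable function $V(x,t)$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
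|V(x,t)|\le\rho(x,t):=\sum_{j=1}^JW_j(x-Y_j(t))
\end{equation}
for some $0\le W_j\in\cB$ and some admissible trajectories $Y_j$.
\end{defn}

The trajectories may cross, and the potentials may be complex and may change shape. Put $\Gamma(Z,R):=\{(x,t):|x-Z(t)|<R\}$ and
\begin{gather*}
\|u\|_X:=\sup_Z\|u(x+Z(t),t)\|_{L^\infty_xL^2_t},\\
\|u\|_S:=\sup_t\|u[t]\|_{\cH}+\|u\|_X+\sup_{Z,\,R>0}R^{-1/2}\|\nabla_{x,t}u\|_{L^2(\Gamma(Z,R))},
\end{gather*}
where $Z$ runs over all admissible trajectories. For the source we use
\[
\|F\|_N:=\inf\Big(\|F_0\|_{L^1_tL^2_x}+\sum_{n\ge1}R_n^{1/2}\|F_n\|_{L^2_{x,t}}\Big).
\]
The infimum is over all decompositions $F=\sum_{n\ge0}F_n$ in which each $F_n$, $n\ge1$, is supported in a tube $\Gamma(Z_n,R_n)$ with $Z_n$ admissible. For \eqref{eq:main} all norms are taken over $t\ge0$. If $F\in N$, then \eqref{eq:main} has a unique solution that belongs to $X$ on bounded time intervals, and $u[\cdot]$ is continuous in $\cH$; see Section \ref{sec:rev}.

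\begin{defn}[Scattering states]
A solution of \eqref{eq:main} is a \emph{scattering state} if $\liminf_{t\to\infty}e^{-\delta t}\|u[t]\|_{\cH}=0$ for every $\delta>0$.
\end{defn}

In \cite{GC} scattering states are defined through the bound states in the rest frame, and \cite[Remark 1.12]{GC} identifies them with the solutions of sub-exponential growth. Only the second description makes sense for a general trajectory.

Let $D$ be the retarded inverse of the wave operator,
\[
DF(x,t):=\frac1{4\pi}\int_{\R^3}\frac{F(x-y,t-|y|)}{|y|}\,dy .
\]

\begin{defn}[Non-resonance]
A \emph{limit potential} of $V$ is a limit, in the sense of distributions on $\R^{3+1}$, of translates $V(x+x_n,t+t_n)$ with $x_n\in\R^3$ and $t_n\to+\infty$. We call $V$ \emph{non-resonant} if, for each limit potential $V_\infty$, the only solution $w\in L^\infty(\R^{3+1})$ of
\begin{equation}\label{eq:outgoing}
w+D(V_\infty w)=0
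\end{equation}
is $w=0$.
\end{defn}

Equation \eqref{eq:outgoing} says that $w$ solves the limiting wave equation for all times with no incoming radiation.

\begin{thm}[Strichartz and energy estimates]\label{thm:main}
Let $V$ be admissible.
\begin{enumerate}
\item[(i)] Suppose that $V$ is non-resonant. There is $\delta>0$ such that every solution of \eqref{eq:main} with $F\in N$ satisfies either $\liminf_{t\to\infty}e^{-\delta t}\|u[t]\|_{\cH}>0$, or
\begin{equation}\label{eq:est}
\|u\|_S+\|u\|_{L^p_tL^q_x}\le C_{V,p}\big(\|u[0]\|_{\cH}+\|F\|_N\big)
\end{equation}
for all $(p,q)$ as in \eqref{eq:stri}. In particular, \eqref{eq:est} holds for all scattering states.
\item[(ii)] Conversely, if $\|u\|_X\lesssim\|F\|_N$ for all solutions with $u[0]=0$ and $\sup_t\|u[t]\|_{\cH}<\infty$, then $V$ is non-resonant.
\end{enumerate}
\end{thm}

\begin{thm}[Scattering and asymptotic completeness]\label{thm:scat}
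Let $V$ be admissible and non-resonant.
\begin{enumerate}
\item[(i)] The data of the scattering states with $F=0$ form a closed subspace $\cS\subset\cH$ of finite codimension $\kappa=\kappa(V)$. For every $F\in N$ there is a scattering state with source $F$.
\item[(ii)] For every scattering state $u$ there is a free wave $u_+$ with $\|u[t]-u_+[t]\|_{\cH}\to0$ as $t\to\infty$.
\item[(iii)] For $F=0$, the map $u[0]\mapsto u_+[0]$ sends $\cS$ onto $\cH$. Its kernel has dimension $\kappa$, and the corresponding solutions decay exponentially in $\cH$.
\end{enumerate}
\end{thm}

We next give a spectral condition that implies non-resonance. A \emph{pair} $(U,\mu)$ consists of a real $U\in\cB$ and a velocity $|\mu|\le\ell$. Its operator
\[
H_{U,\mu}:=-\Delta+(\mu\cdot\nabla)^2+U
\]
becomes the rest-frame Schr\"odinger operator of \cite{GC} after a dilation in the direction of $\mu$. Let $\nu(U,\mu)$ be the number of its negative eigenvalues. A \emph{zero mode} is a bounded solution of $H_{U,\mu}\psi=0$ that tends to zero at infinity. The pair is \emph{regular} if its only zero mode is $0$.

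\begin{defn}[Slow motion]\label{def:slow}
Let $W\in\cB$, and let $\cP$ be a set of pairs with $|U|\le W$ that is compact in $L^{3/2}\times\R^3$. Let $Y$ be admissible and $|U(\cdot,t)|\le W$. The potential $U(x-Y(t),t)$ is \emph{$\eps$-slow for $t\ge T$}, relative to $\cP$, if for each $\tau\ge T$ there is $(U_\tau,\mu_\tau)\in\cP$ with
\[
\|U(\cdot,t)-U_\tau\|_{L^{3/2}}+|Y(t)-Y(\tau)-(t-\tau)\mu_\tau|\le\eps,\qquad\tau\le t\le\tau+1 .
\]
\end{defn}

Given such $W_j,\cP_j$ for $1\le j\le J$, we consider potentials $V=\sum_jV_j$ for which, for some $T$,
\begin{equation}\label{eq:slow}
V_j\text{ is $\eps$-slow relative to $\cP_j$}\quad\text{and}\quad|Y_i(t)-Y_j(t)|\ge\eps^{-1}\ (i\ne j)\qquad\text{for }t\ge T .
\end{equation}

\begin{thm}[Slowly varying velocities]\label{thm:slow}
Suppose that each $\cP_j$ consists of regular pairs with $\nu(U,\mu)=\nu_j$. There is $\eps>0$, depending only on $\ell$, $W_j$ and $\cP_j$, such that every $V$ satisfying \eqref{eq:slow} is non-resonant and has $\kappa(V)=\sum_j\nu_j$.
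\end{thm}

Taking $\cP_j$ to be a single point gives the following extension of Chen's theorem.

\begin{cor}\label{cor:chen}
Let $V=\sum_jU_j(x-Y_j(t))$, with $Y_j$ admissible and $(U_j,\mu_j)$ regular. Suppose that, as $t\to\infty$,
\[
Y_j(t+s)-Y_j(t)\to s\mu_j\ \text{ for each }s,\qquad|Y_i(t)-Y_j(t)|\to\infty\ \ (i\ne j).
\]
Then \eqref{eq:est} holds for all scattering states, and Theorem \ref{thm:scat} holds with $\kappa=\sum_j\nu(U_j,\mu_j)$.
\end{cor}

The first hypothesis holds if $Y_j(t)-\mu_jt\to0$ or if $Y_j'(t)\to\mu_j$. No rate is needed, and the $\mu_j$ need not be distinct. Theorem \ref{thm:slow} also covers velocities that never settle. For example, if $0\le U\in\cB$, every pair $(U,\mu)$ is regular with $\nu=0$. Hence \emph{all} solutions satisfy \eqref{eq:est} for $V=U(x-Y(t))$, provided that $Y$ is admissible and $\limsup_{t\to\infty}|Y''(t)|$ is small in terms of $U$ and $\ell$.

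The potentials produced by solitons have zero modes, which one removes by orthogonality conditions, as in \cite{CJ2}. The same method handles this case.

\begin{thm}[Zero modes]\label{thm:zero}
Let $\mathcal F_j\subset C_c(\R^3)$ be finite sets such that no nonzero zero mode of a pair in $\cP_j$ annihilates $\mathcal F_j$. If $V$ satisfies \eqref{eq:slow} with $\eps$ small enough, then every scattering state satisfies
\[
\|u\|_S+\|u\|_{L^p_tL^q_x}\lesssim\|u[0]\|_{\cH}+\|F\|_N+\sum_j\sum_{\phi\in\mathcal F_j}\Big\|\int u(x,t)\phi(x-Y_j(t))\,dx\Big\|_{L^2_t}.
\]
\end{thm}

Finally, no spectral condition on the operators $H_{U,\mu}$ suffices for all admissible trajectories, and one cannot take $\beta=0$ in \eqref{eq:chen}.

\begin{thm}[Failure for an oscillating potential]\label{thm:counter}
There is $\omega>0$ with the following property. For every small $\eps>0$ there is a radial $U\in C_c^\infty(\R^3)$ with $0\le U\le2$ such that, for $Y(t)=\eps\cos(\omega t)e_1$ and $F=0$:
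\begin{enumerate}
\item[(i)] equation \eqref{eq:main} with $V=U(x-Y(t))$ has an exponentially growing solution;
\item[(ii)] for some $\theta\in(0,1]$, equation \eqref{eq:main} with $V=U(x-\theta Y(t))$ has a scattering state that belongs neither to $L^\infty_xL^2_t$ nor to any of the spaces $L^p_tL^q_x$ in \eqref{eq:stri} with $p<\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
The decay allowed by $\cB$ is optimal on the logarithmic scale. Let $V=-\frac18\langle x\rangle^{-2}\log^{-1}(e+|x|)$. By Hardy's inequality and energy conservation, all solutions are bounded in $\cH$. Take $u[0]=(0,L^{-3/2}\one_{|x|<4L})$. The free wave $u_0$ with these data is nonnegative and equals $tL^{-3/2}$ for $|x|+t<4L$. Since $D$ preserves positivity, $u\ge D(|V|u_0)\gtrsim L^{-1/2}\log\log L$ for $|x|\le1$ and $2L\le t\le3L$. So the reversed estimate fails as $L\to\infty$.
\end{rem}

We study the operator $u\mapsto u+D(Vu)$ on $X$. Testing limit equations for bounded solutions is Favard's condition. It is familiar from exponential dichotomies for ordinary differential equations \cite{SS} and from the theory of limit operators \cite{RRS,CWL,Sei}, where it is known to imply the Fredholm property for band-dominated operators on the line. We borrow this idea but use none of those theorems. Compactness gives only a pointwise bound, and the main step is to turn it into a bound in $X$. We do this by localizing at a large scale, in the spirit of Sj\"ostrand's proof of Wiener's lemma \cite{Sj}. The scale invariance of $\cB$ makes the constants independent of that scale. The passage from local decay to Strichartz estimates follows \cite{RS,GC}, and the estimate \eqref{eq:twopoint} below is modeled on the two point estimate of \cite{MST}. The mechanism in Theorem \ref{thm:counter} is parametric resonance in a leaky cavity, as in \cite{CPR}. The difference is that our potential is only translated. For ideal oscillating cavities such growth is known in physics, see \cite{CDM}.

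\subsection*{Notation}
We write $\zeta=(x,t)$ for points of $\R^{3+1}$, $B(\zeta,R)$ for open Euclidean balls, $\hat y:=(y,|y|)$ and $|\nabla|:=\sqrt{-\Delta}$. Functions given for $t\ge0$ are extended by zero. The space $X_+$ consists of the elements of $X$ that vanish for $t<0$, and $u_T:=\one_{[0,T]}(t)u$. Implicit constants may depend on $\ell$ and $J$.

\subsection*{Organization}
Section \ref{sec:pre} collects the results we quote. Section \ref{sec:rev} contains the estimates along trajectories. Theorems \ref{thm:main} and \ref{thm:scat} are proved in Sections \ref{sec:stri} and \ref{sec:scat}, Theorems \ref{thm:slow} and \ref{thm:zero} in Section \ref{sec:slow}, and Theorem \ref{thm:counter} in Section \ref{sec:counter}.

\section{Preliminaries}\label{sec:pre}

\subsection{Quoted results}
Besides \eqref{eq:stri}, we use the Christ--Kiselev lemma \cite{CK}: if an integral operator is bounded from $L^2_t$ to $L^p_t$ with $p>2$, with values in Banach spaces, then so is its truncation to $s<t$, with comparable norm. We also use the embedding $\cB\subset L^{3/2,1}$ and the absence of embedded resonances.

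\begin{lem}[{\cite[Section 3]{BeSch}}]\label{lem:BS}
Let $U\in L^{3/2,1}(\R^3)$ be real and $\lambda\in\R\setminus\{0\}$. Let $R_\lambda$ be convolution with $e^{-i\lambda|y|}/(4\pi|y|)$. Then $I+R_\lambda U$ is invertible on $L^\infty(\R^3)$.
\end{lem}

We need two standard facts about operators on Banach spaces.
\begin{enumerate}
\item[(F1)] Along a norm-continuous path of operators that are bounded below, the codimension of the range is constant. Surjectivity and the Fredholm index are stable under small perturbations.
\item[(F2)] If $P_1:\mathcal X\to\mathcal Y$ and $P_2:\mathcal Y\to\mathcal X$ are bounded, then $I+P_2P_1$ and $I+P_1P_2$ have isomorphic kernels and isomorphic cokernels.
\end{enumerate}

\subsection{Light cones and trajectories}
For a bounded function $m\ge0$ put
\[
D_mF(\zeta):=\frac1{4\pi}\int m(|y|)F(\zeta-\hat y)\frac{dy}{|y|},
\]
so that $D=D_1$. Let $D'$ be the advanced operator, in which $\zeta-\hat y$ is replaced by $\zeta+\hat y$. Recall that $D$ commutes with Lorentz boosts and that $D^2$ is convolution with $\frac1{8\pi}\one_{t>|x|}$.

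Let $Y$ be admissible. For $y\in\R^3$ and $\omega\in\mathbb S^2$,
\begin{equation}\label{eq:mono}
t\mapsto t\pm|Y(t)-y|\quad\text{and}\quad t\mapsto t+Y(t)\cdot\omega\quad\text{have slopes in }[1-\ell,1+\ell].
\end{equation}
For $\zeta=(x,t)$, the map $\Psi_\zeta(y):=x-y-Y(t-|y|)$ satisfies
\begin{equation}\label{eq:bilip}
(1-\ell)|y-y'|\le|\Psi_\zeta(y)-\Psi_\zeta(y')|\le(1+\ell)|y-y'| .
\end{equation}
The space $X$ is a Banach lattice, is invariant under space-time translations, and has the Fatou property.

\section{Endpoint Reversed Strichartz Estimates}\label{sec:rev}

\subsection{Free wave equations}
Suppose that $F$ is supported in $\Gamma(Y,R)$. By \eqref{eq:bilip}, the set of $y$ with $\zeta-\hat y\in\Gamma(Y,R)$ has diameter at most $2R/(1-\ell)$. Let $\Theta(m,R)$ be the supremum of $\int_Gm(|y|)^2|y|^{-2}dy$ over all sets $G$ of this diameter. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
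|D_mF(x,t)|^2\le\Theta(m,R)\int|F(y,t-|x-y|)|^2\,dy .
\end{equation}
Set $x=Z(t)$, integrate in $t$ and use \eqref{eq:mono}. This gives
\begin{equation}\label{eq:atom}
\|D_mF\|_X\lesssim\Theta(m,R)^{1/2}\|F\|_{L^2}.
\end{equation}
With $m_L(r):=\min(1,r/L)$ we have
\begin{equation}\label{eq:theta}
\Theta(1,R)\lesssim R,\qquad\Theta(m_L,R)\lesssim\min(R,R^3L^{-2}),\qquad\Theta(e^{-\sigma r},R)\lesssim\min(R,\sigma^{-1}).
\end{equation}

\begin{thm}\label{thm:free}
For a free wave $u_0$ and for $F\in N$ we have, on $\R^{3+1}$,
\[
\|u_0\|_S+\|u_0\|_{L^p_tL^q_x}\lesssim\|u_0[0]\|_{\cH},\qquad\|DF\|_S+\|DF\|_{L^p_tL^q_x}\lesssim\|F\|_N .
\]
The second estimate also holds for $D'$.
\end{thm}

\begin{proof}
Polar coordinates in frequency give $e^{\pm it|\nabla|}|\nabla|^{-1}f=\int_{\mathbb S^2}k(t\pm x\cdot\omega,\omega)\,d\omega$ with $\|k\|_{L^2(\R\times\mathbb S^2)}\simeq\|f\|_{L^2}$. By \eqref{eq:mono} we get $\|u_0\|_X\lesssim\|u_0[0]\|_{\cH}$, as in \cite[Theorem 1.2]{GC}.

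Let $F$ be supported in $\Gamma(Y,R)$. The bound for $\|DF\|_X$ is \eqref{eq:atom}. For $a\ge R$ put $F_n:=\one_{[na,(n+1)a)}(t)F$. By Huygens' principle, $DF_n$ is supported in
\[
\Sigma_n:=\big\{(x,t):\big|t-na-|x-Y(na)|\big|\le3a\big\}.
\]
By \eqref{eq:mono} these sets have bounded overlap. Taking $a=R$, we obtain
\begin{equation}\label{eq:energy}
\|DF[t]\|_{\cH}^2\lesssim\sum_n\|F_n\|_{L^1_tL^2_x}^2\le R\|F\|_{L^2}^2 .
\end{equation}
Since $(\partial_t\pm i|\nabla|)DF=\int_{-\infty}^te^{\pm i(t-s)|\nabla|}F(s)\,ds$, it follows that
\[
\Big\|\int_{\R}e^{\pm is|\nabla|}F(s)\,ds\Big\|_{L^2}\lesssim R^{1/2}\|F\|_{L^2}.
\]
The dual of this estimate is the local energy bound for $u_0$. Combined with \eqref{eq:stri} and the Christ--Kiselev lemma, the same estimate gives the Strichartz bound for $DF$. Sources in $L^1_tL^2_x$ are handled by Minkowski's inequality.

It remains to bound $\nabla_{x,t}DF$ on a second tube $\Gamma'=\Gamma(Z,R')$. Take $a=\max(R,R')$. By bounded overlap, it suffices to show that $\|\nabla_{x,t}DF_n\|^2_{L^2(\Gamma')}\lesssim RR'\|F_n\|^2_{L^2}$. If $R'\le R$, use the bound for sources in $L^1_tL^2_x$. If $R'>R$, then $\Sigma_n\cap\Gamma'$ lies in a time interval of length $O(R')$ by \eqref{eq:mono}, and we apply \eqref{eq:energy} to $F_n$.

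Summing over a decomposition of $F\in N$ finishes the proof for $D$. Reversing time gives the result for $D'$.
\end{proof}

For $F\in N$, the norm $\|\one_I(t)F\|_N$ tends to zero when the interval $I$ shrinks to a point or moves to infinity. Hence $DF[t]$ is continuous in $\cH$, and $\|D'F[t]\|_{\cH}\to0$ as $t\to+\infty$.

\subsection{Wave equations with moving potentials}
Let $V$ satisfy \eqref{eq:adm}. Put
\[
Ku:=D(Vu),\qquad A:=I+K,\qquad K_mu:=D_m(\rho|u|),
\]
and write $K_{>M}$ for $K_m$ with $m=\one_{r>M}$. Thus $|Ku|\le K_1u$ and $K_{>M}u\le K_{m_M}u$. Let $W_{jk}$ be the restriction of $W_j$ to $\{2^k\le|x|<2^{k+1}\}$, and put
\[
\|W\|:=\sum_j\|W_j\|_{\cB},\qquad\eta(L):=\sum_{j,k}\min(1,2^k/L)\,2^{k/2}\|W_{jk}\|_{L^2}.
\]
Then $\eta(L)\to0$ as $L\to\infty$. All constants in this subsection are independent of the trajectories.

\begin{lem}\label{lem:K}
\textup{(a)} We have $\|Vu\|_N\lesssim\|W\|\|u\|_X$. On $X$ and on $L^\infty$, the norm of $K_1$ is $O(\|W\|)$, that of $K_{m_L}$ is $O(\eta(L))$, and that of $K_{e^{-\sigma r}}$ tends to zero as $\sigma\to\infty$.

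\textup{(b)} For every bounded time interval $I$,
$\|\one_IK_{m_L}u\|_X\lesssim\eta(L)\sup_{|I'|=|I|}\|\one_{I'}u\|_X$.
\end{lem}

\begin{proof}
The function $F_{jk}:=W_{jk}(x-Y_j(t))|u|$ is supported in $\Gamma(Y_j,2^{k+1})$, and $\|F_{jk}\|_{L^2}\le\|W_{jk}\|_{L^2}\|u\|_X$. This gives the bound in $N$, and with \eqref{eq:atom} and \eqref{eq:theta} it gives the bounds in $X$. For $L^\infty$, use \eqref{eq:CS} and the estimate $\|W_{jk}\circ\Psi_\zeta\|_{L^2}\lesssim\|W_{jk}\|_{L^2}$, which follows from \eqref{eq:bilip}.

In (b), only the values of $F_{jk}$ on the backward cones with vertices $(Z(t),t)$, $t\in I$, enter \eqref{eq:CS}. A curve $s\mapsto(z+Y_j(s),s)$ meets the union of these cones during a time interval of length at most $\frac{1+\ell}{1-\ell}|I|$. So the $L^2$ norm of $F_{jk}$ on this union is $O(\|W_{jk}\|_{L^2}\sup_{I'}\|\one_{I'}u\|_X)$.
\end{proof}

Equation \eqref{eq:main} reads
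\[
Au=h,\qquad h:=\one_{t\ge0}u_0+DF\in X_+,
\]
where $u_0$ is the free wave with data $u[0]$. The operator $e^{-\sigma t}Ke^{\sigma t}$ is dominated by $K_{e^{-\sigma r}}$. For large $\sigma$, a Neumann series therefore gives a unique solution, with
\begin{equation}\label{eq:local}
\|u_T\|_X\le2e^{\sigma T}\|h_T\|_X\qquad(T>0).
\end{equation}
By Theorem \ref{thm:free}, $u[\cdot]$ is continuous in $\cH$. The equation can be solved backward in the same way.

We shall often split the potential. For $M\ge1$ let $W_j^a:=\min(W_j,M)\one_{|x|<M}$ and $W_j^b:=W_j-W_j^a$. Define $\rho^a$ from the $W_j^a$ as in \eqref{eq:adm}, and put $V^a:=V\rho^a/\rho$ and $V^b:=V-V^a$. Then
\begin{equation}\label{eq:split}
|V^a|\le JM\one_\Omega,\qquad\Omega:=\bigcup_j\Gamma(Y_j,M).
\end{equation}
The potential $V^b$ is admissible with majorants $W_j^b$, and $\|W^b\|\to0$ as $M\to\infty$.

Next we introduce local suprema,
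\[
u^\#_L(\zeta):=\|u\|_{L^\infty(B(\zeta,L))},\qquad\|u\|_{X_L}:=\|u^\#_L\|_X .
\]
Covering a ball by smaller balls and using translation invariance, we get
\begin{equation}\label{eq:doubling}
\|u^\#_{5L}\|_X\le C_*\|u\|_{X_L}
\end{equation}
with an absolute constant $C_*$. The key point of the next lemma is the uniformity in $L$.

\begin{lem}\label{lem:sharp}
\textup{(a)} On $X_L$, the norm of $K_1$ is $O(\|W\|)$ and that of $K_{>L}$ is $O(\eta(L))$, with constants independent of $L$.

\textup{(b)} Given $\eps,L>0$, there are $M,C$ and a decomposition $K^2=Q+P$ such that $P$ has norm at most $\eps$ on $X$, $L^\infty$ and $X_L$, and
\[
|Qu(\zeta)|\le C\int_{B(\zeta,3M)}|u| .
\]
In particular, $Q$ maps $X$ boundedly into $X_L$. Both $P$ and $Q$ preserve the property of vanishing for $t<T$.
\end{lem}

\begin{proof}
After a change on a null set, $|u(\zeta')|\le u^\#_R(\zeta)$ whenever $|\zeta'-\zeta|<R$. Let $\zeta'\in B(\zeta,L)$. By the $L^\infty$ bound in Lemma \ref{lem:K}, the part $|y|\le L$ of the integral $K_1u(\zeta')$ is $O(\|W\|u^\#_{3L}(\zeta))$.

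Now let $M\ge L$, $|y|>M$ and $|y-y_0|<L/2$. For each trajectory $Y_j$ we have
\[
|y_0|>M/2,\quad|y|\ge|y_0|/2,\quad|u(\zeta'-\hat y)|\le u^\#_{2L}(\zeta-\hat y_0),\quad|\Psi_{\zeta'}(y)-\Psi_\zeta(y_0)|<3L .
\]
Put $W_j^{(L)}:=L^{-3}W_j*\one_{|x|<3L}$. By \eqref{eq:bilip},
\[
L^{-3}\int_{|y-y_0|<L/2}W_j(\Psi_{\zeta'}(y))\,dy\lesssim W_j^{(L)}(\Psi_\zeta(y_0)).
\]
In $K_{>M}u(\zeta')$ insert $1=cL^{-3}\int\one_{|y-y_0|<L/2}\,dy_0$ and integrate first in $y$. This gives
\begin{equation}\label{eq:far}
(K_{>M}u)^\#_L\lesssim K^{(L)}_{>M/2}\big(u^\#_{2L}\big),
\end{equation}
where $K^{(L)}$ is formed with the majorants $W_j^{(L)}$. The function $L^{-3}W_{jk}*\one_{|x|<3L}$ is supported in a ball of radius $O(\max(2^k,L))$, and its $L^2$ norm is $O(\min(1,2^k/L)^{3/2}\|W_{jk}\|_{L^2})$. Hence $\sum_j\|W_j^{(L)}\|_{\cB}\lesssim\eta(L)$. Part (a) follows from \eqref{eq:far} with $M=L$, Lemma \ref{lem:K} and \eqref{eq:doubling}. For fixed $L$, \eqref{eq:far} also shows that the norm of $K_{>M}$ on $X_L$ tends to zero as $M\to\infty$.

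For (b), put $K^cu:=D_{\one_{r\le M}}(V^au)$ and $Q:=(K^c)^2$. The difference $K-K^c$ is dominated by $K_{>M}$ plus the operator $K_1$ formed with $W^b$. So its norm on each of the three spaces tends to zero as $M\to\infty$. The same is then true of $P=K(K-K^c)+(K-K^c)K^c$. The pointwise bound for $Q$ follows from \eqref{eq:split} and the boundedness of the kernel of $D^2$. Minkowski's inequality gives the bound from $X$ to $X_L$.
\end{proof}

\section{Strichartz Estimates and Energy Estimates}\label{sec:stri}

\subsection{A pointwise bound}

\begin{lem}[Compactness]\label{lem:compact}
Let $V_n$ be admissible with fixed majorants $W_j$; the trajectories may depend on $n$. Suppose that $\|w_n\|_{L^\infty}\le1$ and that $h_n:=w_n+D(V_nw_n)\to0$ in $L^\infty_{loc}$. Along a subsequence, $V_n$ converges weakly in $L^{3/2}_{loc}$ to a potential $V_\infty$ with the same majorants, and $w_n$ converges a.e.\ to a solution $w$ of \eqref{eq:outgoing}. If $w=0$, then $\|w_n\|_{L^\infty(B(0,1))}\to0$ along this subsequence.
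\end{lem}

\begin{proof}
Along a subsequence, each trajectory either converges locally uniformly or leaves every compact set. Accordingly, the corresponding term in \eqref{eq:adm} converges in $L^{3/2}_{loc}$ to a term of the same form or to zero. This gives the assertion about $V_n$.

On a fixed ball, Lemma \ref{lem:K} shows that $D(V_nw_n)$ is uniformly close to $D(\one_{B(0,R)}V_n^aw_n)$ when $M$ and $R$ are large, uniformly in $n$. The latter functions are bounded in $H^1_{loc}$. So $(w_n)$ is precompact in $L^2_{loc}$, and we may assume that $w_n\to w$ a.e. Then $V_nw_n\to V_\infty w$ in distributions. The part $|y|>M$ of $D(V_nw_n)$ is $O(\eta(M))$ uniformly in $n$, so we can pass to the limit and obtain \eqref{eq:outgoing}.

Suppose that $w=0$, and let $K^{[n]}$ be the operator $K$ for $V_n$. By Lemma \ref{lem:sharp}(b),
\[
w_n=(I-K^{[n]})h_n+Q_nw_n+P_nw_n .
\]
The first term tends to zero uniformly on $B(0,1)$, because $h_n$ is bounded, tends to zero locally, and the tails are again $O(\eta(M))$. So does the second term, because $w_n\to0$ in $L^1_{loc}$. The third is at most $\eps$, and $\eps$ is arbitrary.
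\end{proof}

Fix $\eps_0:=1/(4C_*)$, with $C_*$ from \eqref{eq:doubling}. If $V$ is non-resonant, there is $\Lambda\ge1$ such that
\begin{equation}\label{eq:point}
w^\#_1(\zeta)\le\eps_0\|w\|_{L^\infty}+\Lambda\,(Aw)^\#_\Lambda(\zeta)\qquad\text{for all }w\in L^\infty\text{ and all }\zeta=(x,t)\text{ with }t\ge\Lambda .
\end{equation}
Indeed, suppose that this fails for $\Lambda=n$ with some $w_n$ and $\zeta_n$. Normalize $\|w_n\|_{L^\infty}=1$ and translate $\zeta_n$ to the origin. Then Lemma \ref{lem:compact} gives a nonzero bounded solution of \eqref{eq:outgoing} for a limit potential.

\subsection{The lower bound in $X$}

\begin{prop}\label{prop:lower}
If \eqref{eq:point} holds, then
\begin{equation}\label{eq:lower}
\|u\|_X\le C_0\|Au\|_X\qquad\text{for all }u\in X_+,
\end{equation}
where $C_0$ depends only on $\ell$, the $W_j$ and $\Lambda$.
\end{prop}

\begin{proof}
Let $T_0:=\Lambda+1$, and let $L\ge\Lambda$ be chosen below.

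\emph{Step 1.} Suppose that $v\in X_L$ vanishes for $t<T_0$, and put $g:=Av$. Given $\zeta$, apply \eqref{eq:point} to $w:=\one_{B(\zeta,4L)}v$. On $B(\zeta,L)$ we have $|Aw|\le|g|+K_{>L}v$. Hence
\[
v^\#_1(\zeta)\le\eps_0v^\#_{4L}(\zeta)+\Lambda\big(g^\#_L+(K_{>L}v)^\#_L\big)(\zeta).
\]
This also holds when $t<\Lambda$, since the left side then vanishes. Taking the supremum over balls of radius $L$, we get
\[
v^\#_L\le\eps_0v^\#_{5L}+\Lambda\big(g^\#_{2L}+(K_{>L}v)^\#_{2L}\big).
\]
By \eqref{eq:doubling} and Lemma \ref{lem:sharp}(a),
\[
\|v\|_{X_L}\le\big(\tfrac14+C\Lambda\eta(L)\big)\|v\|_{X_L}+C_*\Lambda\|g\|_{X_L}.
\]
Fix $L$ so that $C\Lambda\eta(L)\le\frac14$. Then $\|v\|_{X_L}\le2C_*\Lambda\|Av\|_{X_L}$.

\emph{Step 2.} Suppose that $u\in X$ vanishes for $t<T_0$, and put $h:=Au$. Take $P,Q$ from Lemma \ref{lem:sharp}(b) with $\eps=\frac12$. Define
\[
u':=(I-K)(I-P)^{-1}h,\qquad v:=u-u'.
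\]
Then $\|u'\|_X\lesssim\|h\|_X$. Since $A(I-K)=I-P-Q$, we have $Av=g$ with $g:=Q(I-P)^{-1}h$, and $\|g\|_{X_L}\lesssim\|h\|_X$. Moreover, $(I-P)v=Qv+(I-K)g\in X_L$. The Neumann series for $(I-P)^{-1}$ converges on both $X$ and $X_L$, so $v\in X_L$. Step 1 gives $\|v\|_X\le\|v\|_{X_L}\lesssim\|h\|_X$, and hence $\|u\|_X\lesssim\|h\|_X$.

\emph{Step 3.} For general $u\in X_+$, \eqref{eq:local} gives $\|u_{T_0}\|_X\lesssim\|Au\|_X$. Apply Step 2 to $u-u_{T_0}$.
\end{proof}

\begin{prop}\label{prop:iff}
An admissible potential is non-resonant if and only if \eqref{eq:lower} holds for some $C_0$.
\end{prop}

\begin{proof}
We have proved one direction. Assume \eqref{eq:lower}. Let $V_n=V(\cdot+\zeta_n)\to V_\infty$ with $t_n\to\infty$. As in Lemma \ref{lem:compact}, $V_\infty$ has the majorants $W_j$ and the convergence is weak in $L^{3/2}_{loc}$. Put $A_n:=I+DV_n$ and $A_\infty:=I+DV_\infty$.

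We first show that
\begin{equation}\label{eq:limlower}
\|v\|_X\le C_0\|A_\infty v\|_X
\end{equation}
for bounded $v$ supported in a ball $B(0,R)$. Put $g_n:=D((V_n-V_\infty)v)$. Then
\begin{equation}\label{eq:correct}
A_n(v-g_n)=A_\infty v-D(V_ng_n).
\end{equation}
By Theorem \ref{thm:free}, $g_n$ is bounded in $X$ and in $H^1_{loc}$. It tends to zero in distributions, hence in $L^2_{loc}$. It is supported in $\{|t-|x||\le2R,\ t\ge-R\}$, where an admissible trajectory spends time $O(R)$, and $|g_n|\lesssim\eta(t/2)$ for $t>2R$. So $\|\one_{t>T}g_n\|_X\to0$ as $T\to\infty$, uniformly in $n$. Splitting $V_n$ as in \eqref{eq:split}, we get
\[
\|D(V_ng_n)\|_X\lesssim\|W\|\|\one_{t>T}g_n\|_X+\|W^b\|\|g_n\|_X+C_M\|\one_{t\le T}g_n\|_{L^2}.
\]
Thus $\|D(V_ng_n)\|_X\to0$. For large $n$, the translate of \eqref{eq:lower} applies to $v-g_n$. Now \eqref{eq:limlower} follows from \eqref{eq:correct} and the Fatou property.

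Next let $w\in L^\infty$ and $A_\infty w=0$. For $L>0$ put $a:=\sup_{|I|=L}\|\one_Iw\|_X<\infty$, and choose an interval $I$ of length $L$ with $\|\one_Iw\|_X\ge a/2$. Let $0\le\chi(t)\le1$ be $1/L$-Lipschitz, equal to $1$ on $I$ and supported in the concentric interval $3I$. Then
\[
|\chi(t)-\chi(t-r)|\le m_L(r)\big(\one_{3I}(t)+\one_{3I}(t-r)\big).
\]
So $|A_\infty(\chi w)|\le\one_{3I}K_{m_L}w+K_{m_L}(\one_{3I}w)$, where $K_{m_L}$ is formed with the trajectories of $V_\infty$. By Lemma \ref{lem:K}, $\|A_\infty(\chi w)\|_X\lesssim\eta(L)a$.

Also $|w|\le\|w\|_{L^\infty}D|V_\infty|$. By \eqref{eq:split} and Lemma \ref{lem:K}, this tends to zero as $|x|\to\infty$, uniformly for $t\in3I$. Hence $\chi w$ is a limit in $X$ of bounded functions with compact support, and \eqref{eq:limlower} applies to it. We obtain $a\lesssim C_0\eta(L)a$. For large $L$ this forces $a=0$, so $w=0$.
\end{proof}

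\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $u$ solve \eqref{eq:main}, so that $Au=h$ with $\|h\|_X\lesssim\|u[0]\|_{\cH}+\|F\|_N$. Then
\begin{equation}\label{eq:trunc}
Au_T=h_T+\one_{t>T}Ku_T .
\end{equation}
For $t>T$, the function $Ku_T$ is the free wave with data $h[T]-u[T]$ at time $T$. By \eqref{eq:lower} and Theorem \ref{thm:free},
\begin{equation}\label{eq:twopoint}
\|u_T\|_X\lesssim\|u[0]\|_{\cH}+\|F\|_N+\|u[T]\|_{\cH}.
\end{equation}
We improve this with the weight $\varphi(t):=e^{-\delta\max(t-\tau,0)}$, where $\tau>0$. Since
\[
0\le1-\varphi(t)/\varphi(t-r)\le m_{1/\delta}(r),
\]
we have $|A(\varphi u_T)-\varphi Au_T|\le K_{m_{1/\delta}}(\varphi u_T)$. Choose $\delta$ so small that $K_{m_{1/\delta}}$ has norm at most $1/(2C_0)$ on $X$. Then
\[
\|\varphi u_T\|_X\le2C_0\|\varphi Au_T\|_X\lesssim\|u[0]\|_{\cH}+\|F\|_N+\varphi(T)\|u[T]\|_{\cH},
\]
uniformly in $\tau$ and $T$. If $\liminf e^{-\delta t}\|u[t]\|_{\cH}=0$, let $T\to\infty$ along a suitable sequence and then let $\tau\to\infty$. This gives $\|u\|_X\lesssim\|u[0]\|_{\cH}+\|F\|_N$. By Lemma \ref{lem:K}, $\|F-Vu\|_N$ obeys the same bound, and \eqref{eq:est} follows from Theorem \ref{thm:free}.

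(ii) Let $v\in X_+$ and $h:=Av$. Then $u:=v-h=-D(Vv)$ has zero data and is bounded in $\cH$. It solves \eqref{eq:main} with $F=-Vh$. By hypothesis, $\|u\|_X\lesssim\|Vh\|_N\lesssim\|h\|_X$. So \eqref{eq:lower} holds, and Proposition \ref{prop:iff} applies.
\end{proof}

\section{Scattering and Asymptotic Completeness}\label{sec:scat}

In this section $V$ is non-resonant. By Theorem \ref{thm:main}, a solution is a scattering state if and only if it belongs to $X_+$. Thus $\cS$ is the preimage of the closed space $\Ran A\subset X_+$ under $u[0]\mapsto\one_{t\ge0}u_0$. In particular it is a closed subspace.

\begin{lem}\label{lem:dini}
Let $\cU\subset\cH$ be a finite-dimensional subspace with $\cU\cap\cS=\{0\}$, and let $C>0$. For all large $T$, every nonzero solution with $F=0$ and $u[0]\in\cU$ satisfies $\|u_T\|_X>C\|u[0]\|_{\cH}$.
\end{lem}

\begin{proof}
The sets of unit vectors $u[0]\in\cU$ with $\|u_T\|_X\le C$ are compact and decrease with $T$. By the Fatou property their intersection lies in $\cS$, so it is empty.
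\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scat}]
(i) Let $F=0$. For large $M$, Lemma \ref{lem:K} and \eqref{eq:split} give
\[
\|\one_{t>T}Ku_T\|_X\le\frac1{2C_0}\|u_T\|_X+C_M\|u\|_{L^2(\Omega\cap\{T-M\le t\le T\})}.
\]
Let $T>M$. The last region is covered by $J$ boxes of size $O(M)$ lying in $\{T-M\le t\le T\}$. Divide them into cubes of side $b$. If $u$ has mean zero on each cube, Poincar\'e's inequality and Theorem \ref{thm:free} bound the last $L^2$ norm by
\[
C_Mb\sup_{t\le T}\|u[t]\|_{\cH}\le C_M'b\big(\|u[0]\|_{\cH}+\|u_T\|_X\big).
\]
Fix $b$ small, and use \eqref{eq:lower} and \eqref{eq:trunc}. We find that $\|u_T\|_X\le C\|u[0]\|_{\cH}$ whenever $u[0]$ satisfies $n_0$ linear conditions, where $C$ and $n_0$ do not depend on $T$. By Lemma \ref{lem:dini}, $\kappa\le n_0$.

Let $X_0$ be the sum of $\Ran A$ and the space of free waves restricted to $t\ge0$. It is closed, because $\Ran A$ has codimension $\kappa$ in it. We claim that $X_0=X_+$. If $F\in N$ is supported in $0\le t\le T$, solve \eqref{eq:main} backward from zero data at time $T$. The solution $v$ lies in $X_+$, and $Av-DF$ is a free wave on $t\ge0$. So $DF\in X_0$. By density, $DF\in X_0$ for every $F\in N$ supported in $t\ge0$. Finally, every $h\in X_+$ equals $Ah-D(Vh)$, which proves the claim. Hence
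\begin{equation}\label{eq:codim}
\operatorname{codim}\Ran A=\kappa,
\end{equation}
and for every $F\in N$ there is a free wave $u_0$ with $\one_{t\ge0}u_0+DF\in\Ran A$. This proves (i).

(ii) We have $F-Vu\in N$. On $t\ge0$, the function $u_+:=u-D'(F-Vu)$ is a free wave with the required property.

(iii) Let $A':=I+\one_{t\ge0}D'V$ act on $X_+$. By the proof of (ii), the scattering states with $F=0$ that are asymptotic to $u_+$ are exactly the solutions $u\in X_+$ of $A'u=\one_{t\ge0}u_+$.

Split $V$ as in \eqref{eq:split} with $\|W^b\|$ small, and let $\Omega_+:=\Omega\cap\{t\ge0\}$. Working on $t\ge0$, define bounded operators from $L^2(\Omega_+)$ to $X_+$ by
\[
G:=\sum_{n\ge0}(-DV^b)^nD,\qquad G':=\sum_{n\ge0}(-D'V^b)^nD'.
\]
Then $A=(I+DV^b)(I+GV^a)$ and $A'=(I+D'V^b)(I+G'V^a)$, and the first factors are invertible. By \eqref{eq:lower}, \eqref{eq:codim} and (F2), the operator $I+V^aG$ on $L^2(\Omega_+)$ is injective and its range has codimension $\kappa$. Its transpose for the bilinear pairing is $I+\one_{\Omega_+}G'V^a$, which is therefore surjective with a kernel of dimension $\kappa$. By (F2) again, the same is true of $A'$.

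For small $\delta>0$, replace $D'$ in $A'$ by its kernel multiplied by $e^{-\delta|y|}$. The resulting operator is $e^{\delta t}A'e^{-\delta t}$, and it is within $O(\eta(1/\delta))$ of $A'$. By (F1) its kernel also has dimension $\kappa$. Multiplication by $e^{-\delta t}$ maps this kernel injectively into $\ker A'$, hence onto it. So every $u\in\ker A'$ has $e^{\delta t}u\in X_+$, and $\|u[T]\|_{\cH}\lesssim\|\one_{t>T}Vu\|_N\lesssim e^{-\delta T}$.
\end{proof}

The flow between two finite times is an isomorphism of $\cH$. Hence $\kappa(V)$ depends only on the values of $V$ at large times and is invariant under translations of $V$.

\section{Slowly Varying Trajectories}\label{sec:slow}

\subsection{Uniform motion}

\begin{lem}\label{lem:liouville}
Let $(U,\mu)$ be a pair and $V_\infty=U(x-\mu t)$. Every bounded solution of \eqref{eq:outgoing} has the form $\psi(x-\mu t)$, where $\psi$ is a zero mode.
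\end{lem}

\begin{proof}
A Lorentz boost reduces the problem to $\mu=0$, with $U$ composed with a linear map. Fix $\lambda\ne0$. Convolve $w$ in time with a Schwartz function whose Fourier transform is supported in $(\lambda-\delta,\lambda+\delta)$, and write the result as $e^{i\lambda t}a(x,t)$. Bernstein's inequality gives $\|a_t\|_{L^\infty}\le\delta\|a\|_{L^\infty}$. Equation \eqref{eq:outgoing} becomes
\[
(I+R_\lambda U)a(\cdot,t)(x)=\int\frac{e^{-i\lambda|y|}}{4\pi|y|}U(x-y)\big(a(x-y,t)-a(x-y,t-|y|)\big)\,dy .
\]
The right side is $O(\eta(1/\delta)\|a\|_{L^\infty})$. By Lemma \ref{lem:BS}, $a=0$ for small $\delta$. So the Fourier transform of $w$ in time is supported at the origin. Since $w$ is bounded, $w=\psi(x)$. Then $\psi=-(-\Delta)^{-1}U\psi$, so $\psi$ is a zero mode.
\end{proof}

\begin{lem}\label{lem:line}
If $(U,\mu)$ is regular, then $V=U(x-\mu t)$ is non-resonant and $\kappa(V)=\nu(U,\mu)$.
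\end{lem}

\begin{proof}
The limit potentials are $0$ and the translates of $V$, so non-resonance follows from Lemma \ref{lem:liouville}. Consider the Hermitian form
\[
\mathcal E(g,f):=\|f+\mu\cdot\nabla g\|_{L^2}^2+\|\nabla g\|_{L^2}^2-\|\mu\cdot\nabla g\|_{L^2}^2+\int U|g|^2 .
\]
For $F=0$, the quantity $\mathcal E(u[t](\cdot+\mu t))$ is constant in $t$. This is a direct computation for $U\in C_c^\infty$, and it extends to $U\in\cB$ by approximation.

The form $\mathcal E$ is coercive up to a compact term. To see that it is nondegenerate, let $g\in\dot H^1$ satisfy $H_{U,\mu}g=0$. Put $G_\mu:=H_{0,\mu}^{-1}$ and split $U$ as in \eqref{eq:split}. Then $G_\mu U^b$ is small on both $L^6$ and $L^\infty$, and $g=-(I+G_\mu U^b)^{-1}G_\mu U^ag$ is bounded. Thus $g$ is a zero mode, and $g=0$. It follows that $\cH=\cH_-\oplus\cH_+$, where $\dim\cH_-=\nu(U,\mu)$, and $\mathcal E$ is negative definite on $\cH_-$ and coercive on $\cH_+$.

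A scattering state satisfies $\|u(t)\|_{L^6}\to0$ by Theorem \ref{thm:scat}(ii). So $\mathcal E\ge0$ on $\cS$, and $\kappa\ge\nu(U,\mu)$. Suppose that $\kappa>\nu(U,\mu)$, and let $\cU$ be a complement of $\cS$. For every $T$ there is a nonzero solution with $u[0]\in\cU$ and $u[T](\cdot+\mu T)\in\cH_+$. Conservation of $\mathcal E$ gives $\|u[T]\|_{\cH}\lesssim\|u[0]\|_{\cH}$. Then \eqref{eq:twopoint} contradicts Lemma \ref{lem:dini}.
\end{proof}

\subsection{A uniform estimate}
Let $\cP_j$ and $\mathcal F_j$ be as in Theorem \ref{thm:zero}. For regular pairs we may take $\mathcal F_j=\emptyset$. Let $O_ju(t)$ be the vector of the integrals $\int u(x,t)\phi(x-Y_j(t))\,dx$, $\phi\in\mathcal F_j$, and put $O:=(O_1,\dots,O_J)$. The operator $O:X\to L^2_t$ is bounded and commutes with multiplication by functions of $t$.

\begin{lem}\label{lem:uniform}
There are $\eps_1,C_1>0$ such that every $V$ satisfying \eqref{eq:slow} with $\eps=\eps_1$ and $T=0$ obeys
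\[
\|u\|_X\le C_1\big(\|Au\|_X+\|Ou\|_{L^2_t}\big)\qquad\text{for all }u\in X_+ .
\]
\end{lem}

\begin{proof}
We claim that for some $\Lambda$, and for $\eps_1=1/\Lambda$, all these potentials satisfy \eqref{eq:point} with the additional term
\begin{equation}\label{eq:extra}
\Lambda\sum_{j:\,|Y_j(t)-x|<\Lambda}\|O_jw\|_{L^2(t-\Lambda,t+\Lambda)}
\end{equation}
on the right. Otherwise take counterexamples $V_n,w_n,\zeta_n$ for $\Lambda=n$, with $\|w_n\|_{L^\infty}=1$, and translate $\zeta_n$ to the origin. Lemma \ref{lem:compact} gives a nonzero bounded solution $w$ of \eqref{eq:outgoing}. In particular $V_\infty\ne0$. By the separation of the trajectories, exactly one of them, say $Y_j$, has a finite limit along the subsequence. The pairs $(U_\tau,\mu_\tau)$ and $(U_{\tau'},\mu_{\tau'})$ in Definition \ref{def:slow} differ by $O(1/n)$ when $|\tau-\tau'|\le\frac12$. By compactness of $\cP_j$, it follows that $Y_j\to x_0+\mu t$ and $V_\infty=U(x-x_0-\mu t)$ for some $(U,\mu)\in\cP_j$. Lemma \ref{lem:liouville} gives $w=\psi(x-x_0-\mu t)$ with a zero mode $\psi$. Since $O_jw_n\to0$ in $L^2_{loc}$, $\psi$ annihilates $\mathcal F_j$. So $\psi=0$, a contradiction.

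Now repeat the proof of Proposition \ref{prop:lower}, with $L$ so large that all $\phi\in\mathcal F_j$ are supported in $\{|x|<L\}$. In Step 1, the points that enter \eqref{eq:extra} lie in $B(\zeta,4L)$, where $w=v$. The bound for $v^\#_L(\zeta)$ therefore acquires the term $C\Lambda\|Ov\|_{L^2(t-2L,t+2L)}$. As a function of $\zeta$, this term has $X$ norm $O(\Lambda L^{1/2}\|Ov\|_{L^2_t})$. In Step 2 we have $\|Ov\|_{L^2_t}\lesssim\|Ou\|_{L^2_t}+\|u'\|_X$, and in Step 3 we have $\|O(u-u_{T_0})\|_{L^2_t}\le\|Ou\|_{L^2_t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
By \eqref{eq:local} we may move the time origin to $T$. Repeat the proof of Theorem \ref{thm:main}(i), with Lemma \ref{lem:uniform} in place of \eqref{eq:lower}. The only new term is $\|O(\varphi u_{T'})\|_{L^2_t}$, where $T'$ is the truncation time, and it is at most $\|Ou\|_{L^2_t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
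We may take $T=0$. Lemma \ref{lem:uniform} with $\mathcal F_j=\emptyset$ and Proposition \ref{prop:iff} give non-resonance. It remains to compute $\kappa$.

First let $J=1$, and let $\mathcal C(\eps)$ be the class of potentials that are $\eps$-slow for $t\ge0$. By Lemma \ref{lem:uniform}, the scattering states with $F=0$ satisfy $\|u\|_X\le C_2\|u[0]\|_{\cH}$, with one constant $C_2$ for all of $\mathcal C(\eps_1)$. Apply Lemma \ref{lem:dini} with $C=C_2$ to a complement of $\cS$. We find that each $V\in\mathcal C(\eps_1)$ has a time $T_V$ such that
\begin{equation}\label{eq:lsc}
\kappa(V')\ge\kappa(V)\quad\text{if }V'\in\mathcal C(\eps_1)\text{ and }V'=V\text{ for }0\le t\le T_V .
\end{equation}

Let $V\in\mathcal C(\eps)$ with $\eps\ll\eps_1$. We attach uniform motion to $V$ at either end. For $\tau=T_V$, let $V'$ equal $V$ up to time $\tau$ and $U_\tau(x-Y(\tau)-(t-\tau)\mu_\tau)$ afterwards. Next let $V^0:=U_0(x-Y(0)-t\mu_0)$ and $\tau'=T_{V^0}$. Let $V''$ equal $V^0$ up to time $\tau'$ and $V(x-\tau'\mu_0,t-\tau')$ afterwards. Pairs on overlapping windows differ by $O(\eps)$, so $V'$ and $V''$ belong to $\mathcal C(C\eps)\subset\mathcal C(\eps_1)$. By \eqref{eq:lsc} and Lemma \ref{lem:line},
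\[
\nu_1=\kappa(V^0)\le\kappa(V'')=\kappa(V)\le\kappa(V')=\nu_1 .
\]

For general $J$, put $K^{j}u:=D(V_ju)$. By the case $J=1$ and \eqref{eq:codim}, the product $\Pi:=\prod_j(I+K^{j})$ is bounded below on $X_+$, uniformly for small $\eps$, and its range has codimension $\sum_j\nu_j$. Each term of $\Pi-A$ contains a factor $K^iK^j$ with $i\ne j$. In $V_i^aDV_j^a$, only the part $|y|\ge(\eps^{-1}-2M)/2$ of the kernel contributes, by the separation of the trajectories. Lemma \ref{lem:K} gives
\[
\|K^iK^j\|_{X_+\to X_+}\lesssim\|W\|\Big(\|W^b\|+\eta\big((\eps^{-1}-2M)/2\big)\Big).
\]
This is as small as we like if we first take $M$ large and then $\eps$ small. By (F1) and \eqref{eq:codim}, $\kappa(V)=\sum_j\nu_j$.
\end{proof}

\section{Parametric Resonance}\label{sec:counter}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
(i) Take $U_*\in C_c^\infty$ radial and nondecreasing in $r=|x|$, with $-1\le U_*\le0$ and $U_*=-1$ for $r\le10$. The operator $H:=-\Delta+2+U_*$ has no eigenvalues above $2$, by Rellich's theorem. It has a simple ground state $\phi_1>0$ with eigenvalue $\omega_1^2\in(1,2)$. By comparison with the Dirichlet problem on $\{r<10\}$, its lowest eigenvalue $\omega_2^2$ in angular momentum one lies in $(\omega_1^2,2)$. A corresponding eigenfunction is $\phi_2=b(r)x_1/r$ with $b>0$. Hence
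\begin{equation}\label{eq:coupling}
\langle(\partial_1U_*)\phi_1,\phi_2\rangle=\int U_*'(r)\,\phi_1\,b\,x_1^2r^{-2}\,dx>0 .
\end{equation}
Put $\omega:=\omega_1+\omega_2$ and $\sigma_n:=\omega_1+n\omega$, and let $\Pi_n$ be the projection onto $\ker(H-\sigma_n^2)$. We have $\sigma_0=\omega_1$ and $\sigma_{-1}=-\omega_2$. For all other $n$ we have $|\sigma_n|>3$, so $\Pi_n=0$.

Let $\chi\in C_c^\infty$ be radial, with $0\le\chi\le1$ and $\chi=1$ near $0$. For large $R$ put
\[
U_R:=2\chi(x/R)+U_*,\qquad H_R:=-\Delta+U_R,\qquad q_{\eps,R}:=U_R(x-\eps\cos(\omega t)e_1)-U_R(x).
\]
Then $0\le U_R\le2$. We allow $R=\infty$, with $U_\infty=2+U_*$ and $H_\infty=H$. We look for a solution $u=e^{\lambda t}\psi$, where $\psi$ is $2\pi/\omega$-periodic in $t$ and $\lambda=i\omega_1+\eps z$ with $\operatorname{Re}z>0$. The equation is
\[
\big((\partial_t+\lambda)^2+H_R\big)\psi+q_{\eps,R}\psi=0 .
\]
On the Fourier mode $e^{in\omega t}$, the inverse $G$ of $(\partial_t+\lambda)^2+H_R$ acts as $G_n^R:=(H_R+(i\sigma_n+\eps z)^2)^{-1}$. For $s\ge0$ and $\operatorname{Re}\xi>0$ we have $|s+\xi^2|\ge|\xi|\operatorname{Re}\xi$. Hence
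\begin{equation}\label{eq:Gn}
\|G_n^R\|_{L^2\to L^2}\lesssim\eps^{-1}\langle n\rangle^{-1}
\end{equation}
for small $\eps$, uniformly in $R$ and for $z$ in compact subsets of the right half-plane. So $\cT_{\eps,R}(z):=q_{\eps,R}G$ is a holomorphic family of compact operators on $L^2(\mathbb T\times\R^3)$, where $\mathbb T=\R/(2\pi/\omega)\mathbb Z$.

We take two limits. Let $B$ be a ball containing the spatial supports of the $q_{\eps,\infty}$. First fix $\eps$ and let $R\to\infty$. We have $\|q_{\eps,R}-q_{\eps,\infty}\|_{L^\infty}\lesssim\eps/R$ and
\[
\one_B(G_n^R-G_n^\infty)=\one_BG_n^\infty\,2\big(1-\chi(x/R)\big)G_n^R .
\]
This tends to zero in norm because $\one_BG_n^\infty$ is compact. By \eqref{eq:Gn}, $\cT_{\eps,R}\to\cT_{\eps,\infty}$ in norm.

Next let $\eps\to0$. Then $q_{\eps,\infty}/\eps\to q:=-\cos(\omega t)\partial_1U_*$ uniformly. For fixed $n$, the spectral theorem shows that $\eps(H+1)G_n^\infty$ is bounded and converges strongly, together with its adjoint, to $(H+1)\Pi_n/(2i\sigma_nz)$. Since $\one_B(H+1)^{-1}$ is compact, $\eps\one_BG_n^\infty\to\one_B\Pi_n/(2i\sigma_nz)$ in norm. By \eqref{eq:Gn},
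\[
\cT_{\eps,\infty}(z)\to\cT_0(z):=qG^0(z),\qquad G^0(z):=\bigoplus_{n=0,-1}\frac{\Pi_n}{2i\sigma_nz},
\]
in norm. Both limits are locally uniform in $z$, since the arguments allow $z$ to vary along a convergent sequence.

By (F2), $I+\cT_0(z)$ fails to be invertible exactly when $I+G^0(z)q$ has a kernel. An element of this kernel has the form $a_0+a_1e^{-i\omega t}$, where
\[
a_0=\frac{\Pi_0(\partial_1U_*)a_1}{4i\omega_1z},\qquad a_1=-\frac{\Pi_{-1}(\partial_1U_*)a_0}{4i\omega_2z}.
\]
Here $a_0$ is a multiple of $\phi_1$. With $\|\phi_1\|_{L^2}=1$, a nonzero solution exists in the right half-plane exactly at
\[
z_0=\frac{\|\Pi_{-1}(\partial_1U_*)\phi_1\|_{L^2}}{4\sqrt{\omega_1\omega_2}},
\]
which is positive by \eqref{eq:coupling}.

Take $\eps$ small and then $R$ large, so that $\cT_{\eps,R}$ is uniformly close to $\cT_0$ on the disc $|z-z_0|\le z_0/2$. Suppose that $I+\cT_{\eps,R}$ were invertible on the whole disc. On the boundary circle its inverse is bounded by a constant independent of $\eps$ and $R$. By the maximum principle the same bound would hold at $z_0$, and then $I+\cT_0(z_0)$ would be invertible. This is false. So for some $z$ in the disc there is $f\ne0$ with $f+q_{\eps,R}Gf=0$. By \eqref{eq:Gn}, $\psi:=Gf$ belongs to $H^1(\mathbb T\times\R^3)$. Thus $u=e^{\lambda t}\psi$ is a nonzero solution of finite energy for $U=U_R$, and $\operatorname{Re}\lambda\ge\eps z_0/2>0$.

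(ii) Let $V_\theta:=U(x-\theta Y(t))$. The corresponding operators $A$ depend continuously on $\theta\in[0,1]$ in norm, by Lemma \ref{lem:K}. Since $U\ge0$, Lemma \ref{lem:line} shows that $V_0$ is non-resonant with $\kappa=0$. If all the $V_\theta$ were non-resonant, (F1) and \eqref{eq:codim} would give $\kappa(V_1)=0$, contrary to (i). So $V_\theta$ is resonant for some $\theta\in(0,1]$. Extend it periodically to $t\in\R$. Its limit potentials are $0$ and its translates. Hence there is a bounded $w\ne0$ with $w+D(V_\theta w)=0$.

Let $B$ be a ball containing the spatial support of $V_\theta$, and let $\tau:=2\pi/\omega$. Put $a_n:=w(\cdot,n\tau+\cdot)\in L^2(B\times[0,\tau])$. This is a bounded nonzero sequence, and it satisfies
\[
a_n+\sum_{k=0}^{k_0}\cT^{(k)}a_{n-k}=0\qquad(n\in\mathbb Z)
\]
with compact operators $\cT^{(k)}$. Suppose that $I+\sum_kz^{-k}\cT^{(k)}$ were invertible for all $|z|=1$. Its inverse would be holomorphic near the circle, so it would have summable Fourier coefficients, and we would get $a_n\equiv0$. Therefore there is a solution of the form $z^na$ with $|z|=1$ and $a\ne0$.

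Let $\tilde w$ be the corresponding function on $B\times\R$, and put $u:=-D(\one_{t>0}V_\theta\tilde w)$. For $t\ge t_1:=\operatorname{diam}B$ we have $u=\tilde w$ on $B$. So $u$ solves \eqref{eq:main} with $F=0$ for $t\ge t_1$, and we continue it backward to $t=0$ as a solution. By \eqref{eq:energy}, $\|u[t]\|_{\cH}\lesssim t^{1/2}$ for $t\ge t_1$, so $u$ is a scattering state. But for large $n$, the $L^2$ norm of $u$ on $B\times[n\tau,(n+1)\tau]$ is a nonzero constant. Hence $u$ belongs to none of the stated spaces.
\end{proof}

\end{document}
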